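# A fundamental theorem in the calculus of homotopy functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse problem for the Goodwillie derivative. The first derivative of a homotopy functor from spaces to spectra is a functor of based spaces, which we call a *form*. We show that differentiation is left adjoint to integration over the base point, and use this to define closed forms. For analytic functors with rational coefficients, or more generally quasi-free ones, differentiation is an equivalence from functors modulo locally constant functors to closed forms. Without the condition on coefficients, existence and uniqueness of primitives both fail in degree $p$. As an application we prove that $\Sigma^\infty_+\Omega^nX$ is the derivative of a homotopy functor if and only if $n=0$, $1$ or $3$.

**AMS Classification** 55P65; 55P35, 55P42, 19D10

**Keywords** Homotopy functor, derivative, closed form, finite loop space

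## 1 Introduction

Let $F$ be a homotopy functor from finite spaces to spectra. Goodwillie [11] defined its *derivative* at a space $X$ and a point $x\in X$ to be the spectrum
$$
\partial F(X,x)=\operatorname{colim}_m\ \Sigma^{-m}\operatorname{fib}\bigl(F(X\vee_xS^m)\to F(X)\bigr).
$$
Klein and Rognes [15] computed the derivative of a composite by keeping track of the dependence on $x$. Their chain rule has since been extended to all higher derivatives [1], [5].

Applications usually require the opposite process. For example, the derivative of Waldhausen's functor $A(X)$ is $\Sigma^\infty_+\Omega_xX$, and one would like to recover $A(X)$ from this. Goodwillie [12] showed that a map of analytic functors has locally constant fiber if it induces an equivalence on derivatives. To use this result one must already have a second functor and a map. It does not say which functors of $(X,x)$ are derivatives, or which maps of derivatives come from maps of functors. These are the questions we take up.

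Call a functor $\omega$ from based finite spaces to spectra a *form*, and call it *exact* if $\omega\simeq\partial F$ for some $F$. Its *integral* is the functor
$$
\Bigl(\int\omega\Bigr)(X)=\operatorname{colim}_{x\in X}\ \omega(X,x).
$$
We will show that $\partial\int$ is a comonad. A *closed form* is a coalgebra over it. Every derivative $\partial F$ underlies a closed form $dF$, and we call $F$ a *primitive* of $dF$.

Two conditions enter the main theorem. *Convergence* (section 7) holds for every bounded below analytic functor. Having *quasi-free coefficients* (section 6) means that the $n$-th Taylor coefficient lies, for each $n$, in the thick subcategory generated by induced $\Sigma_n$-objects. This is automatic for rational functors, and holds integrally for the functors $\Sigma^\infty_+\operatorname{Map}(K,X)$. Finally, $F$ is *locally constant* if for each finite $B$ there is a $\kappa$ such that $F$ inverts all $\kappa$-connected maps $X\to B$.

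**Theorem 1.1** (Fundamental Theorem)

1. *The derivative $\partial$ is left adjoint to the integral $\int$. Hence $d$ has a right adjoint $I$, given by*
$$
I\omega=\operatorname{Tot}\Bigl([s]\mapsto \textstyle\int(\partial\int)^s\omega\Bigr).
$$
2. *If $\omega$ is a convergent closed form with quasi-free coefficients, then $dI\omega\to\omega$ is an equivalence.*
3. *If $F$ is a convergent functor with quasi-free coefficients, then $F\to IdF$ has locally constant fiber.*

*On convergent objects with quasi-free coefficients, $d$ induces an equivalence of $\infty$-categories*
$$
\{\text{functors}\}/\{\text{locally constant functors}\}\ \simeq\ \{\text{closed forms}\}.
$$

This combines theorems 3.2 and 8.1. The result is global: the primitive $I\omega$ has the required derivative at every finite space, whatever its fundamental group. Some condition on the coefficients is necessary. In proposition 6.3 we construct, for each prime $p$, a polynomial closed form with no primitive and another with two essentially different primitives.

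The adjunction holds without hypotheses, and it can decide exactness outside the range of parts (2) and (3). The following result shows how exceptional the derivative of $A(X)$ is.

**Theorem 1.2**

1. *The form $\Sigma^\infty_+\Omega^nX$ is exact if and only if $n=0$, $1$ or $3$.*
2. *Let $p$ be odd and $n\ge1$. This form is exact after $p$-completion if and only if $n=2m-1$ with $m$ dividing $p-1$.*
3. *Let $K$ be a simply connected finite space. The form $\Sigma^\infty_+\operatorname{Map}_*(K,X)$ is rationally exact if and only if $K$ is rationally a loop space.*

In this theorem no connectivity or convergence condition is imposed on the primitive. In each case the form is exact precisely when the source of the mapping space is a loop space.

We proceed in the following order. Section 2 fixes notation, section 3 proves the adjunction, and section 4 introduces closed forms. In section 5 we integrate homogeneous closed forms. Section 6 isolates the obstruction to assembling their primitives. The estimates of section 7 lead to the fundamental theorem in section 8. In section 9 we turn exactness for mapping spaces into a question about parametrized spectra, which we answer in section 10. Section 11 contains examples, including a classification of the natural maps from $A(X)$ to the suspension spectrum of the free loop space.

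The closest earlier work is that of Arone and Ching [2]. They classify Taylor towers at a point by descent along the functor recording *all* derivatives at that point. The idea of using a comonad and its cobar construction is theirs; we apply it to the *first* derivative at *all* spaces. The role of Tate constructions in Taylor towers is due to McCarthy [19] and Kuhn [16], and norm maps occur as units of adjunctions in [2] and [6, appendix B]. A different link with de Rham theory, proposed by Goodwillie and Waldhausen, is developed in [3]. Our proof of the adjunction includes Goodwillie's calculation of the derivative of $\Sigma^\infty_+\operatorname{Map}(K,X)$ (see [11, section 2] and [15, 13.4]). The last step in theorem 1.2(1) adapts Steenrod's argument about polynomial cohomology rings [21] to modules.

We do not know whether an arbitrary finite $K$ must be a loop space when $\Sigma^\infty_+\operatorname{Map}_*(K,X)$ is exact integrally. Nor do we determine all $n$ for which $\Sigma^\infty_+\Omega^nX$ is exact after $2$-completion.

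## 2 Functors and forms

We work with $\infty$-categories, so all limits, colimits and fibers are homotopy invariant. We write $\mathrm{Sp}$ for spectra, $\mathbf S$ for the sphere spectrum and $\operatorname{map}$ for mapping spectra. A spectrum is *$a$-connective* if its homotopy groups vanish below degree $a$. For a space $Z$, let $\mathrm{Sp}^Z$ be the category of spectra parametrized by $Z$. Restriction along $f$ is written $f^*$, and its left adjoint $f_!$.

Let $B$ be a finite space, that is, one equivalent to a finite CW complex. Let $\mathcal S_B$ be the category of finite spaces over $B$, and $\mathcal S'_B$ the category of pairs $(X,x)$ with $X\in\mathcal S_B$ and $x\in X$. The forgetful functor $u\colon\mathcal S'_B\to\mathcal S_B$ is a left fibration with fiber $X$ over $X$. Put
$$
\mathrm{Fun}_B=\operatorname{Fun}(\mathcal S_B,\mathrm{Sp}),\qquad 
\mathrm{Form}_B=\operatorname{Fun}(\mathcal S'_B,\mathrm{Sp}).
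$$
When $B$ is not mentioned, it is a point. Functors on finite spaces are the same as functors on all spaces that satisfy the colimit axiom of [15].

The formulas of the introduction define colimit preserving functors
$$
\partial\colon\mathrm{Fun}_B\to\mathrm{Form}_B,\qquad \textstyle\int=u_!\colon \mathrm{Form}_B\to\mathrm{Fun}_B .
$$
Here $X\vee_xS^m$ maps to $B$ through its retraction to $X$.

For an object $c$ of a small category write $h^c=\Sigma^\infty_+\operatorname{Map}(c,-)$. These objects generate the spectrum valued functors under colimits and desuspensions. In particular we have functors $h^K$ and forms $h^{K,k}$, and $\int h^{K,k}\simeq h^K$ naturally in $(K,k)$.

We often use that limits and colimits of spectra indexed by a finite space commute with all limits and colimits.

## 3 The integral

**Lemma 3.1** *Let $v\colon\mathcal D\to\mathcal C$ be a left fibration of small categories whose fibers $\mathcal D_c$ are finite spaces. Then $v_!\colon\operatorname{Fun}(\mathcal D,\mathrm{Sp})\to\operatorname{Fun}(\mathcal C,\mathrm{Sp})$ has a left adjoint $v^\natural$. We have $v^\natural h^c\simeq\lim_{e\in\mathcal D_c}h^e$, and the unit is the diagonal*
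$$
h^c\to\lim_{e\in \mathcal D_c}h^c\simeq v_!\lim_{e\in\mathcal D_c}h^e .
$$

**Proof** Since $(v_!\omega)(c)=\operatorname{colim}_{\mathcal D_c}\omega$, the functor $v_!$ preserves limits and colimits, and so has a left adjoint. Consider
$$
\operatorname{colim}_e\operatorname{map}(h^e,\omega)\to\operatorname{map}(\lim_eh^e,\omega)\to\operatorname{map}(h^c,v_!\omega),
$$
where the second map is induced by the diagonal. The first map is an equivalence because $\mathcal D_c$ is finite. By the Yoneda lemma the composite is the canonical equivalence $\operatorname{colim}_e\omega(e)\to(v_!\omega)(c)$. Hence the second map is an equivalence. $\square$

We next construct a map $\varepsilon\colon\partial\int\omega\to\omega$. For a based finite space $T$, let $X_T=X\vee_xT$, with retraction $r\colon X_T\to X$. It induces
$$
\Bigl(\int\omega\Bigr)(X_T)=\operatorname{colim}_{y\in X_T}\omega(X_T,y)\longrightarrow\operatorname{colim}_{y\in X_T}\omega(X,ry).
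$$
Both sides retract onto $(\int\omega)(X)$, and the complementary summand on the right is $T\wedge\omega(X,x)$. The map is natural in $T$, $(X,x)$ and $\omega$. Taking $T=S^m$, desuspending and passing to the colimit defines $\varepsilon$.

**Theorem 3.2** *The map $\varepsilon$ is the counit of an adjunction*
$$
\operatorname{map}(\partial F,\omega)\simeq\operatorname{map}\bigl(F,\textstyle\int\omega\bigr).
$$
*Moreover $\partial h^K\simeq\lim_{k\in K}h^{K,k}$, and the counit at $h^{K,k_0}$ is the projection from this limit.*

**Proof** Let $\alpha$ be the composite $\partial F\to\partial\int u^\natural F\to u^\natural F$ of the unit of lemma 3.1 and $\varepsilon$. By naturality and a triangle identity, $\alpha$ carries the counit of that lemma to $\varepsilon$. So it suffices to show that $\alpha$ is an equivalence. Its source and target preserve colimits, and we may take $F=h^K$.

The unit is then the diagonal, so the $k$-th component of $\alpha$ is $\varepsilon$ for the form $h^{K,k}$. Thus $\alpha$ is the linearization in $T$ of
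$$
\Sigma^\infty_+\operatorname{Map}_B(K,X_T)\longrightarrow\lim_{k\in K}\Sigma^\infty_+\bigl(\operatorname{Map}_B(K,X)\times_XX_T\bigr),\qquad g\mapsto(rg,g(k)),
$$
where the pullback uses evaluation at $k$. For $f\colon K\to X$ let $N_{f,k}$ be the fiber of $r$ over $f(k)$, a based space. Decompose both sides as colimits over $f\in\operatorname{Map}_B(K,X)$, and remove their values at $T=*$. We obtain the colimit over $f$ of the canonical maps
$$
\Sigma^\infty\lim_{k\in K}N_{f,k}\longrightarrow\lim_{k\in K}\Sigma^\infty N_{f,k}.
$$
For $T=S^m$ each $N_{f,k}$ is $(m-1)$-connected. By the Freudenthal theorem and induction over the cells of $K$, these maps are $(2m-c)$-connected, with $c$ depending only on $\dim K$. The same holds for their colimit. Desuspending $m$ times and letting $m$ grow proves the claim. $\square$

## 4 Closed forms

**Definition 4.1** Let $C$ be the comonad $\partial\int$ on $\mathrm{Form}_B$. A *closed form* over $B$ is a $C$-coalgebra.

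To explain the name, note that the fiber of $\varepsilon$ at $(X,x)$ is the colimit over $y$ of the derivative $\partial_x\omega(X,y)$ in the direction $x$. A coaction splits $\varepsilon$, and so relates $\omega(X,x)$ to the derivatives of $\omega(X,y)$. It takes the place of the symmetry of mixed partial derivatives. We will use only the definition.

We recall some formal properties of coalgebras, dual to those in [18, section 4.7]. Closed forms make up a stable category, and the forgetful functor to forms is exact and conservative. The derivative lifts to a functor $d$ with values in closed forms. Its right adjoint is $I\omega=\operatorname{Tot}\int C^\bullet\omega$. The cosimplicial form $\partial\int C^\bullet\omega=C^{\bullet+1}\omega$ is split, with limit $\omega$, and the counit $dI\omega\to\omega$ has underlying map
$$
\partial\operatorname{Tot}\textstyle\int C^\bullet\omega\longrightarrow\operatorname{Tot}\partial\int C^\bullet\omega\simeq\omega .\tag{4.2}
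$$
For any form $\eta$ the closed form $d\int\eta$ is cofree on $\eta$, and the unit
$$
\textstyle\int\eta\longrightarrow Id\int\eta\tag{4.3}
$$
is an equivalence.

Restriction from spaces to spaces over $B$ commutes with $\partial$, $\int$, $\varepsilon$ and limits, by their constructions. It therefore takes closed forms to closed forms and commutes with $d$ and $I$. This lets us study $I\omega$ near one space $B$ at a time.

## 5 Homogeneous forms

Fix $B$. We use Taylor towers at the terminal object, as in [13] and [18, section 6.1]. Write $P_n$ for the $n$-excisive approximation, with $P_{-1}=0$, and put
$$
D_n=\operatorname{fib}(P_n\to P_{n-1}),\qquad R_n=\operatorname{fib}(\mathrm{id}\to P_{n-1}).
$$
A form is a family, indexed by the image $b\in B$ of the base point, of functors on based finite spaces over $(B,b)$. Its Taylor tower is defined by applying $P_n$ for each $b$.

We recall the classification of homogeneous functors. For $X\to B$ with fibers $X_b$, let $Y_X(b)=\operatorname{fib}(\Sigma^\infty_+X_b\to\mathbf S)$. Put $B_n=(B^n)_{h\Sigma_n}$. For $W\in\mathrm{Sp}^{B_n}$ define
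$$
H_W(X)=\operatorname{colim}_{(b_1,\dots,b_n)\in B_n}W(b_1,\dots,b_n)\wedge Y_X(b_1)\wedge\dots\wedge Y_X(b_n).
$$
For $W\in\mathrm{Sp}^{B\times B_n}$ define $\eta_W(X,x)=H_{W(b,-)}(X)$, where $b$ is the image of $x$. These constructions are equivalences onto the $n$-homogeneous functors and forms, respectively ([13, sections 3–5]; [18, 6.1.2.11 and 6.1.4.7]). The $W$ corresponding to $D_nG$ is the $n$-th *coefficient* of $G$.

If $G$ is $n$-excisive, its $n$-th coefficient is its $n$-th cross effect at the spaces $B\sqcup\{b_i\}$. This is a finite limit of values of $G$. Hence the $n$-th coefficient commutes with all limits of $n$-excisive functors, and likewise for forms.

Let $q\colon B\times B_{n-1}\to B_n$ be the evident $n$-fold covering, and let $\mathrm{pr}\colon B\times B_{n-1}\to B_{n-1}$ be the projection.

**Lemma 5.1** *For $W$ over $B_n$ there is a natural equivalence $\partial H_W\simeq\eta_{q^*W}$. For $W$ over $B\times B_{n-1}$ there is a natural cofiber sequence*
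$$
H_{q_!W}\to\textstyle\int\eta_W\to H_{\mathrm{pr}_!W}.
$$

**Proof** We have $Y_{X\vee_xT}\simeq Y_X\vee b_!\Sigma^\infty T$. Expand $H_W(X\vee_xT)$ according to the number $i$ of factors $b_!\Sigma^\infty T$. The term $i=0$ is $H_W(X)$ and the term $i=1$ is $T\wedge\eta_{q^*W}(X,x)$. The terms with $i\ge2$ are $i$-homogeneous in $T$, so their linearizations vanish.

For the second claim write $(\int\eta_W)(X)=\operatorname{colim}_{b\in B}\Sigma^\infty_+X_b\wedge H_{W(b,-)}(X)$, and use the cofiber sequence $Y_X(b)\to\Sigma^\infty_+X_b\to\mathbf S$. $\square$

**Lemma 5.2**

1. *If $F$ is $n$-excisive then $\partial F$ is $(n-1)$-excisive. If $\omega$ is $(n-1)$-excisive then $\int\omega$ is $n$-excisive.*
2. *If $P_nF=0$ then $P_{n-1}\partial F=0$. If $P_n\omega=0$ then $P_n\int\omega=0$.*
3. *There is a natural equivalence $\partial P_nF\simeq P_{n-1}\partial F$.*

**Proof** Part (1) follows from lemma 5.1 by induction over the layers. If $P_nF=0$ and $\eta$ is $(n-1)$-excisive, then $\operatorname{map}(\partial F,\eta)\simeq\operatorname{map}(F,\int\eta)=0$ by (1). If $P_n\omega=0$ and $G$ is $n$-excisive, then $\operatorname{map}(\int\omega,G)\simeq\operatorname{map}(\omega,u^*G)=0$, since $u^*G$ is $n$-excisive. This proves (2), and (3) follows from (1) and (2). $\square$

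**Lemma 5.3** *The Taylor tower of a closed form is naturally a tower of closed forms. As closed forms, $P_{n-1}dF\simeq dP_nF$.*

**Proof** Let $\mathcal M$ be the monoidal category of endofunctors of $\mathrm{Form}_B$ that preserve $n$-excisive forms. By lemma 5.2, $C$ is a coalgebra in $\mathcal M$. The inclusion of the $n$-excisive forms is $\mathcal M$-linear. Its left adjoint $P_n$ is therefore oplax $\mathcal M$-linear, and the adjunction lifts to $C$-coalgebras ([18, 7.3.2.7 and 7.3.2.13], applied to opposite categories). Thus $\omega\to P_n\omega$ lifts to the initial map from $\omega$ to an $n$-excisive closed form. This universal property supplies the tower and a map $P_{n-1}dF\to dP_nF$, which is an equivalence by lemma 5.2(3). $\square$

**Proposition 5.4** *For $n\ge1$, the functor $d$ is an equivalence from $n$-homogeneous functors to $(n-1)$-homogeneous closed forms. Its inverse is $D_nI$.*

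**Proof** Let $\eta$ be an $(n-1)$-homogeneous closed form. Each $\int C^s\eta$ is $n$-excisive, hence so is $I\eta$. For $n$-excisive $G$, the $(n-1)$-st coefficient of $\partial G$ is $q^*$ of the $n$-th coefficient of $G$, so it commutes with limits in $G$. By (4.2), the counit $dI\eta\to\eta$ is therefore an equivalence on $D_{n-1}$. The composite $dD_nI\eta\to dI\eta\to\eta$ is then an equivalence, since both ends are homogeneous.

Now let $H$ be $n$-homogeneous. By a triangle identity and the previous paragraph, the unit $H\to IdH$ induces an equivalence on $q^*$ of the $n$-th coefficients. Since $q^*$ is conservative, $H\simeq D_nIdH$. $\square$

Thus a closed form $\omega$ determines parametrized spectra $W_n$ over $B_n$, for $n\ge1$, with $D_{n-1}\omega\simeq dH_{W_n}$. We call them the *symmetric coefficients* of $\omega$. Those of $dF$ are the coefficients of $F$.

## 6 The Tate obstruction

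For $F\in\mathrm{Fun}_B$ let $\overline F=\operatorname{fib}(F\to F(B))$. Call $F$ *reduced* if $F(B)=0$. For $W$ over $B_n$, with $n\ge1$, put
$$
\Theta(W)=\operatorname{cofib}\bigl(H_W\to\overline{IdH_W}\bigr).
$$
The spectrum of maps from a reduced functor to a constant functor vanishes. So for reduced $F$ there is a fiber sequence
$$
\operatorname{map}(F,H_W)\to\operatorname{map}(dF,dH_W)\to\operatorname{map}(F,\Theta(W)).\tag{6.1}
$$
In particular, an extension of $dF$ by $dH_W$ comes from an extension of $F$ by $H_W$ exactly when its class in $\pi_{-1}\operatorname{map}(F,\Theta(W))$ vanishes.

Let $\iota\colon B^n\to B_n$ be the projection. We call $W$ *quasi-free* if it lies in the thick subcategory generated by the image of $\iota_!$. If $n!$ is invertible on $W$, then $W$ is a retract of $\iota_!\iota^*W$ and so is quasi-free. Like a Tate construction, $\Theta$ vanishes on these objects.

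**Proposition 6.2** *If $W$ is quasi-free, then $\Theta(W)=0$.*

**Proof** The functors $F$ for which $F\to IdF$ has constant cofiber form a thick subcategory. It contains the constant functors, and by (4.3) it contains all integrals. It suffices to show that it contains $H_W$ for $W=\iota_!V$. By the definition of $Y_X$, this functor is the total fiber of an $n$-cube with vertices
$$
X\longmapsto\operatorname{colim}_{X^S\times B^{\{1,\dots,n\}\setminus S}}V,\qquad S\subset\{1,\dots,n\}.
$$
The vertex $S=\emptyset$ is constant. Any other vertex is an integral, as one sees by taking the colimit over one factor $X$ last. $\square$

**Proposition 6.3** *Let $p$ be a prime and $B=*$.*

1. *There are inequivalent reduced $p$-excisive functors $F$ and $F'$ with $dF\simeq dF'$.*
2. *There is a $(p-1)$-excisive closed form that is not equivalent to $dF$ for any $F$.*

*All of these can be chosen to have bounded below values.*

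**Proof** Let $Y=\operatorname{fib}(h^*\to h^\emptyset)$ be the linear functor with coefficient $\mathbf S$. For any $G$, the spectrum $\operatorname{map}(Y,G)$ is the cofiber of $G(\emptyset)\to G(*)$. Let $W$ be a $p$-local spectrum with $\Sigma_p$-action. Since $Y(\emptyset)=S^{-1}$, and integrals vanish at $\emptyset$, we get
$$
\begin{aligned}
\lambda(W)&:=\operatorname{map}(Y,H_W)\simeq\Sigma\bigl(W\wedge(S^{-1})^{\wedge p}\bigr)_{h\Sigma_p},\\
\mu(W)&:=\operatorname{map}(dY,dH_W)\simeq\operatorname{Tot}\bigl(\textstyle\int C^\bullet\partial H_W\bigr)(*).
\end{aligned}
$$

We claim that $\mu$ preserves limits. As $(p-1)!$ is invertible, $\partial H_W$ is a natural retract of $W\wedge u^*Y^{\wedge(p-1)}$. The form $u^*Y^{\wedge(p-1)}$ lies in the thick subcategory generated by the $h^{S,s}$ with $S$ a finite set. By theorem 3.2 this subcategory is preserved by $C$, and its objects take finite spectra as values. So each term of the totalization is a natural retract of the smash product of $W$ with a finite spectrum. The claim follows.

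Take $W=H\mathbb F_p$ with trivial action, and write $H=H_W$. Then $W$ is a limit over $B\Sigma_p$ of copies of the induced object $W\wedge\Sigma_{p+}$. On that object $\mu\simeq\lambda\simeq\Sigma^{1-p}H\mathbb F_p$, by (6.1) and proposition 6.2. Hence $\mu(W)$ is the spectrum of homotopy fixed points of a $\Sigma_p$-action on $\Sigma^{1-p}H\mathbb F_p$, while $\lambda(W)$ is the spectrum of homotopy orbits of such an action. The mod $p$ homology and cohomology of $\Sigma_p$, with trivial or sign coefficients, are nonzero in infinitely many degrees. So $\lambda(W)$ is bounded below but not above, and $\mu(W)$ is bounded above but not below.

For (1), choose a nonzero map $Y\to\Sigma^{-N}H$ with $\pi_N\mu(W)=0$. Let $F$ be its fiber and $F'=Y\vee\Sigma^{-N-1}H$. Then $dF\simeq dF'$, but the Taylor tower of $F$ does not split.

For (2), choose a nonzero map $\theta\colon dY\to\Sigma^NdH$ with $N\ge p$, and let $\omega$ be its fiber. Suppose that $\omega\simeq dF$. By lemma 5.3 we may replace $F$ by $\overline{P_pF}$. By lemmas 5.1 and 5.2 its only nonzero layers are $D_1F\simeq Y$ and $D_pF$, and the coefficient of the latter is $(N-1)$-connective. Then $\operatorname{map}(Y,\Sigma D_pF)$ is $(N+1-p)$-connective, so $F\to Y$ has a section. The composite $dY\to dF\simeq\omega\to dY$ is an equivalence on $P_0$, hence an equivalence. This forces $\theta=0$, a contradiction. $\square$

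## 7 Convergence conditions

Let $\rho\ge0$ and $c$ be integers. A functor or form $G$ over $B$ satisfies *condition $\mathcal A(\rho,c)$* if

1. its $n$-th coefficient is $(-n\rho-c)$-connective for all $n\ge1$ (for a form, all $n\ge0$), and
2. $G\to\lim_nP_nG$ is an equivalence at every object for which $X\to B$ is $(\rho+1)$-connected.

A functor or form on all finite spaces is *convergent* if its restriction over each finite $B$ satisfies $\mathcal A(\rho,c)$, for some $\rho$ and $c$ that may depend on $B$. A closed form is convergent if its underlying form is.

If $X\to B$ is $k$-connected, then $Y_X$ is $k$-connective. So for an $a$-connective $W$ over $B_n$, the spectrum $H_W(X)$ is $(a+nk)$-connective. Under $\mathcal A(\rho,c)$, with $k>\rho$, the value of $R_nG$ at $X$ is thus the limit of a tower whose layers have connectivity tending to infinity. It follows that
$$
R_nG\text{ is }\bigl(n(k-\rho)-c\bigr)\text{-connective at }X.\tag{7.1}
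$$
Conversely, these estimates imply $\mathcal A(\rho,c)$, because $\Sigma^{nk}W(b_1,\dots,b_n)$ is a retract of $H_W(B\vee_{b_1}S^k\vee\dots\vee_{b_n}S^k)$. By the estimates of [13, section 1], a functor is therefore convergent if it is analytic in the sense of [12] and bounded below in the sense of [15]. The examples of proposition 6.3 are also convergent, being polynomial with bounded below coefficients over each $B$.

**Lemma 7.2**

1. *If $G$ satisfies $\mathcal A(\rho,c)$, then so does each $R_nG$.*
2. *If a functor $F$ satisfies $\mathcal A(\rho,c)$, then $\partial F$ satisfies $\mathcal A(\rho,c+\rho)$.*
3. *If a form $\omega$ satisfies $\mathcal A(\rho,c)$, then so does $\int\omega$.*

**Proof** Part (1) is clear. Let $k=\rho+1$ and let $X\to B$ be $k$-connected.

In (2), the bound on coefficients follows from lemmas 5.1 and 5.2. For $m\ge k$ the map $X\vee_xS^m\to B$ is also $k$-connected. Hence the fiber of
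$$
R_{n+1}F(X\vee_xS^m)\to R_{n+1}F(X)
$$
is the limit of a tower whose layers are the corresponding fibers for $D_jF$, $j\ge n+1$. By the expansion in the proof of lemma 5.1, the $j$-th layer has connectivity at least
$$
m+(j-1)k-j\rho-c=m+(j-1)-\rho-c .
$$
Thus $R_n\partial F(X,x)\simeq\partial R_{n+1}F(X,x)$ is $(n-\rho-c)$-connective, and its limit over $n$ vanishes.

In (3), let $V_n$ be the coefficients of $\omega$, and consider the cofiber sequence
$$
\textstyle\int R_{n+1}\omega\to\int\omega\to\int P_n\omega .
$$
By lemma 5.2, $P_n$ annihilates the first term. By lemma 5.1, the $n$-th coefficient of $\int\omega$ is therefore an extension of $q_!V_{n-1}$ and $\mathrm{pr}_!V_n$, and so is $(-n\rho-c)$-connective. Applying $R_{n+1}$ gives a cofiber sequence
$$
\textstyle\int R_{n+1}\omega\to R_{n+1}\int\omega\to H_{q_!V_n}.
$$
Both outer terms are $(n-c)$-connective at $X$, the first by (7.1). So the limit of the middle terms vanishes there. $\square$

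**Proposition 7.3** *Let $\omega$ be a closed form over $B$ that satisfies $\mathcal A(\rho,c)$. If $X\to B$ is $(\rho+1)$-connected, then*
$$
(I\omega)(X)\simeq\lim_n\,(IP_{n}\omega)(X).
$$

**Proof** We must show that
$$
\lim_n\,(IR_n\omega)(X)\simeq\operatorname{Tot}\ \lim_n\bigl(\textstyle\int C^\bullet R_n\omega\bigr)(X)
$$
vanishes. Fix $s$, and let $n>s$. The functor $\int C^sR_n\omega$ satisfies $\mathcal A(\rho,c+s\rho)$ by lemma 7.2, and is annihilated by $P_{n-s-1}$ by lemma 5.2. By (7.1) its value at $X$ is $(n-s-c-s\rho)$-connective. Hence the limit over $n$ vanishes in each cosimplicial degree. $\square$

## 8 The fundamental theorem

A functor has *quasi-free coefficients* if its $n$-th coefficient over $B$ is quasi-free for all finite $B$ and all $n\ge1$. For a closed form we require the same of the symmetric coefficients. Let $\mathcal F$ and $\mathcal Z$ be the stable categories of convergent functors and of convergent closed forms, respectively, with quasi-free coefficients.

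**Theorem 8.1** *The functors $d$ and $I$ restrict to an adjunction between $\mathcal F$ and $\mathcal Z$ whose counit is an equivalence. The kernel of $d$ on $\mathcal F$ is the category $\mathcal L$ of locally constant functors. Consequently $F\to IdF$ has locally constant fiber for $F\in\mathcal F$, and $d$ induces an equivalence $\mathcal F/\mathcal L\simeq\mathcal Z$.*

**Proof** The functor $d$ takes $\mathcal F$ to $\mathcal Z$, by lemma 7.2 and proposition 5.4.

Let $\omega\in\mathcal Z$ and $F=I\omega$. Fix a finite $B$ and work over $B$, where $\omega$ satisfies some $\mathcal A(\rho,c)$. Its symmetric coefficient $W_n$ is $(-(n-1)\rho-c)$-connective. Put $F_n=IP_{n-1}\omega$, an $n$-excisive functor with $F_0=0$. By propositions 5.4 and 6.2,
$$
\operatorname{fib}(\overline{F_n}\to\overline{F_{n-1}})\simeq\overline{IdH_{W_n}}\simeq H_{W_n}.
$$
Let $X\to B$ be $k$-connected, with $k>\rho$. Proposition 7.3, applied to $X$ and to $B$, gives $\overline F(X)\simeq\lim_n\overline{F_n}(X)$. Hence the fiber of $\overline F(X)\to\overline{F_n}(X)$ is $((n+1)k-n\rho-c)$-connective. This says that the two functors agree to order $n$, and such a map induces an equivalence on $P_n$ [13, 1.2 and 1.6]. Thus $P_n\overline F\simeq\overline{F_n}$. It follows that $F$ has coefficients $W_n$ over $B$ and satisfies $\mathcal A(\rho,c)$. Since $B$ was arbitrary, $F\in\mathcal F$.

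For $b\in B$ the counits give a commutative square
$$
\begin{array}{ccc}
\partial F(B,b)&\longrightarrow&\omega(B,b)\\
\downarrow&&\downarrow\\
\partial F_1(B,b)&\longrightarrow&P_0\omega(B,b).
\end{array}
$$
The right hand map is an equivalence by the definition of $P_0$, and the left hand map is one because $P_1\overline F\simeq\overline{F_1}$. The lower map is the counit at $dH_{W_1}$. It is an equivalence by proposition 6.2 and a triangle identity. So $dI\omega\to\omega$ is an equivalence at every based finite space $(B,b)$.

If $F\in\mathcal F$ and $\partial F=0$, then all coefficients of $F$ in positive degrees vanish, by lemmas 5.1 and 5.2. Convergence then says that $F$ is locally constant. Conversely, a locally constant functor has a constant Taylor tower over each $B$, which converges on sufficiently connected maps. It therefore lies in $\mathcal F$ and has zero derivative. The last assertions follow because $d$ has a fully faithful right adjoint with these properties. $\square$

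**Remark 8.2** The only property of quasi-free coefficients used was that $\Theta(W_n)=0$. Also, for locally constant $L$ we have $\operatorname{map}(L,I\omega)\simeq\operatorname{map}(dL,\omega)=0$. So for $F\in\mathcal F$ the fiber of $F\to IdF$ is the terminal locally constant functor mapping to $F$. It is a canonical constant of integration.

## 9 Mapping spaces

In this section and the next, $\mathcal V$ is the category of spectra, of rational spectra or of $p$-complete spectra. All objects are tacitly localized, and colimits and smash products are formed in $\mathcal V$. Finite colimits preserve local objects, so sections 3 and 4 remain valid. A form is *$\mathcal V$-exact* if it becomes equivalent to a derivative after localization. In that case it admits the structure of a closed form in $\mathcal V$.

Let $\pi\colon E\to Z$ be a map of spaces whose fibers are equivalent to a finite space $K$. The left adjoint $\pi^\natural$ of $\pi_!$ is computed fiber by fiber and preserves colimits. Hence
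$$
\pi^\natural M\simeq D\wedge\pi^*M,\qquad D=\pi^\natural\mathbf S.\tag{9.1}
$$
By lemma 3.1 the value of $D$ at $k\in K$ is $(\Sigma^\infty_+\Omega_kK)^{h\Omega_kK}$, the dualizing spectrum of Klein [14]. If $K$ is a closed $r$-manifold, this is $S^{-r}$. We regard a point $e\in E$ as a map $*\to E$, and as a based space $(K,k)$.

**Proposition 9.2** *Suppose that $D(e)$ is invertible in $\mathcal V$, and that $\pi^*M\simeq e_!\mathbf S$ for some $M\in\mathcal V^Z$. Then $h^{K,k}$ is $\mathcal V$-exact.*

**Proof** The map $\pi$ is the pullback of $u$ along a functor $j$ from $Z$ to finite spaces. Let $j'$ be the resulting functor from $E$ to based finite spaces. Then $j^*\int\simeq\pi_!j'^*$, and passing to left adjoints gives $\partial j_!\simeq j'_!\pi^\natural$. By (9.1),
$$
\partial j_!M\simeq j'_!(D\wedge e_!\mathbf S)\simeq D(e)\wedge h^{K,k}.
$$
So $D(e)^{-1}\wedge j_!M$ has derivative $h^{K,k}$. $\square$

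**Corollary 9.3**

1. *If $K$ is a finite loop space, then $h^{K,k}$ is exact.*
2. *Let $K$ be simply connected, with dualizing spectrum invertible in $\mathcal V$. If the corresponding rationalization or $p$-completion $K'$ is a loop space, then $h^{K,k}$ is $\mathcal V$-exact.*

**Proof** For (1), write $K\simeq\Omega Z$, and take $E=*$ and $M=\mathbf S$. The spectrum $D$ is a sphere, because a finite loop space is equivalent to a closed manifold [4].

For (2), let $Z$ and $Z'$ be the classifying spaces of the identity components of the self-equivalences of $K$ and $K'$. Let $\pi\colon E\to Z$ and $\pi'\colon E'\to Z'$ be the universal fibrations. Localization gives a map from $\pi$ to $\pi'$. If $K'\simeq\Omega U$ with $U$ connected, the path fibration of $U$ is classified by a map $w\colon U\to Z'$ with $U\times_{Z'}E'\simeq *$. By base change, $\pi'^*w_!\mathbf S\simeq e'_!\mathbf S$, where we may take $e'$ to be the image of $e$.

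Let $M$ be the restriction of $w_!\mathbf S$ to $Z$. The resulting map $e_!\mathbf S\to\pi^*M$ is given on fibers by $\Sigma^\infty_+\Omega E\to\Sigma^\infty_+\Omega E'$. Here $\Omega E\to\Omega E'$ is the map of identity components $\operatorname{Map}_*(K,K)_1\to\operatorname{Map}_*(K',K')_1$. This is a rationalization or $p$-completion of a nilpotent space [7, V.5.1 and VI.7.1]. Hence $e_!\mathbf S\simeq\pi^*M$ in $\mathcal V^E$, and proposition 9.2 applies. $\square$

For spheres we now prove the converse of proposition 9.2. A primitive of $h^{K,k}$ need not be built from $h^K$. Its cobar construction is, however, and that suffices.

**Proposition 9.4** *Let $K=S^n$ with $n\ge1$, and let $\pi\colon E\to Z$ be the universal fibration with fiber $K$. If $h^{K,k}$ admits the structure of a closed form in $\mathcal V$, then $\pi^*M\simeq e_!\mathbf S$ for some $M\in\mathcal V^Z$.*

**Proof** Let $\mathcal K$ be the full subcategory of spaces equivalent to $K$, and $\mathcal K'$ the corresponding category of based spaces. Their maximal subgroupoids are $Z$ and $E$. Left Kan extension identifies $\operatorname{Fun}(\mathcal K,\mathcal V)$ and $\operatorname{Fun}(\mathcal K',\mathcal V)$ with the localizing subcategories generated by $h^K$ and $h^{K,k}$. By theorem 3.2, $\partial$ and $\int$ restrict to these subcategories.

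For $L\in\mathcal K$ and $L'\in Z$, let $Q(L,L')$ be the based space obtained from $\operatorname{Map}(L,L')$ by collapsing the components of degree other than $\pm1$. Degrees multiply, so $Q$ is a functor on $\mathcal K^{\mathrm{op}}\times Z$. Define $Q'$ on $\mathcal K'^{\,\mathrm{op}}\times E$ in the same way from based maps. There are colimit preserving functors
$$
\tau\colon\operatorname{Fun}(\mathcal K,\mathcal V)\to\mathcal V^Z,\qquad\tau'\colon\operatorname{Fun}(\mathcal K',\mathcal V)\to\mathcal V^E
$$
with $\tau h^L=\Sigma^\infty Q(L,-)$ and $\tau'h^{L,l}=\Sigma^\infty Q'((L,l),-)$. These values are the corepresentable objects on $Z$ and $E$. In particular $\tau'h^{K,k}\simeq e_!\mathbf S$.

The natural equivalence $\operatorname{colim}_{l'\in L'}\operatorname{Map}((L,l),(L',l'))\simeq\operatorname{Map}(L,L')$ respects the components that we collapsed. It therefore induces an equivalence $\pi_!\tau'\simeq\tau\int$. The composite $\tau\to\tau\int\partial\simeq\pi_!\tau'\partial$ has an adjoint
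$$
\pi^\natural\tau\longrightarrow\tau'\partial .
$$
At $h^K$ that composite is the diagonal, so its adjoint is an equivalence by lemma 3.1 for $\pi$. Both sides preserve colimits, so $\pi^\natural\tau\simeq\tau'\partial$.

Let $\omega$ be $h^{K,k}$ with a closed structure, and put $M_0=\operatorname{Tot}\tau\int C^\bullet\omega$. The fibers of $D$ are $S^{-n}$, so $\pi^\natural$ preserves limits by (9.1). Hence
$$
\pi^\natural M_0\simeq\operatorname{Tot}\tau'C^{\bullet+1}\omega\simeq\tau'\omega\simeq e_!\mathbf S,
$$
where the middle step uses that $C^{\bullet+1}\omega$ is split. By (9.1) again, $\pi^*M_0\simeq\Sigma^ne_!\mathbf S$. Take $M=\Sigma^{-n}M_0$. $\square$

## 10 Loop spaces

**Proposition 10.1** *Let $n\ge2$, and suppose that $\Sigma^\infty_+\Omega^nX$ is exact after $p$-completion. If $p=2$, then $n+1$ is a power of $2$. If $p$ is odd, then $n+1$ is even and divides $2(p-1)$.*

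**Proof** Take $M$ from proposition 9.4, and restrict it to the double cover $Z_1\to Z$ that classifies oriented spherical fibrations. Over the corresponding double cover $E_1\to E$, the object $\pi^*M$ is a sum of two objects of the form $e_!\mathbf S$. So the mod $p$ cohomology of $\operatorname{colim}_{E_1}\pi^*M$ is $\mathbb F_p^2$, in degree zero. Put
$$
N^*=H^*(\operatorname{colim}_{Z_1}M;\mathbb F_p).
$$
The fibers of $M$ are connective, so $N^i=0$ for $i<0$. The diagonal of $Z_1$ makes $N^*$ a module over $H^*(Z_1;\mathbb F_p)$, and the Steenrod operations satisfy the Cartan formula.

Let $S^\xi$ be the fiberwise unreduced suspension of $E_1\to Z_1$, and $\chi\in H^{n+1}(Z_1;\mathbb F_p)$ its Euler class. The cofiber sequence $\pi_!\pi^*M\to M\to S^\xi\wedge M$ and the Thom isomorphism give a Gysin sequence
$$
\cdots\to N^{i-n-1}\xrightarrow{\ \chi\ }N^i\to H^i(\operatorname{colim}_{E_1}\pi^*M;\mathbb F_p)\to N^{i-n}\to\cdots .
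$$
It shows that $N^0\cong\mathbb F_p^2$ and that $\chi\colon N^{i-n-1}\to N^i$ is bijective for $i>0$. So $\chi$ acts injectively, and $N^*$ is concentrated in degrees divisible by $n+1$. For odd $p$ we conclude from $\chi^2\ne0$ that $n+1=2m$ is even.

Some Steenrod operation of positive degree acts nontrivially on $N^*$. Otherwise, for $0\ne a\in N^0$, the Cartan formula would give $Sq^{n+1}(\chi a)=\chi^2a\ne0$ or $P^m(\chi a)=\chi^pa\ne0$. For $p=2$ it follows that one of the generators $Sq^{2^j}$ acts nontrivially, so $n+1$ divides $2^j$.

For odd $p$ the Bockstein vanishes on $N^*$. Let $j$ be least such that $P^{p^j}$ does not. We use the factorization of $P^{p^j}$ by stable secondary operations, due to Liulevicius [17] and Shimada and Yamanoshita [20]. It implies the following for $j\ge1$. If a class $a$ in the cohomology of a spectrum is annihilated by the Bockstein and by all $P^{p^i}$ with $i<j$, then $P^{p^j}a$ is a sum of values of Steenrod operations whose degrees are positive and smaller than that of $P^{p^j}$. All such operations vanish on $N^*$, by the choice of $j$. Hence $j=0$, and $n+1$ divides the degree $2(p-1)$ of $P^1$. $\square$

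**Proposition 10.2** *Let $K$ be a simply connected finite space. If $h^{K,k_0}$ is rationally exact, then $H^*(K;\mathbb Q)$ is an exterior algebra on generators of odd degree.*

**Proof** Let $\Gamma$ be the identity component of $\operatorname{Map}(K,K)$. A coaction is a section of the projection $\lim_kh^{K,k}\to h^{K,k_0}$. Evaluate it at $(K,k_0)$, on the class of the identity map. We get a section over $K$ of the parametrized rational spectrum
$$
k\longmapsto\Sigma^\infty_+\operatorname{Map}((K,k),(K,k_0))
$$
whose value at $k_0$ is the class of the identity. Project it to the summand $\Sigma^\infty_+\Gamma_k$ given by the maps that lie in $\Gamma$. After inversion in $\Gamma$, the spaces $\Gamma_k$ are the fibers of the evaluation $\Gamma\to K$ at $k_0$. The augmentation of our section is $1\in H^0(K;\mathbb Q)$. Taking colimits over $K$ shows that $H_*(\Gamma;\mathbb Q)\to H_*(K;\mathbb Q)$ is surjective.

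The remaining argument is of a familiar kind (compare [10]). The Hopf algebra $H_*(\Gamma;\mathbb Q)$ acts on $H=H^*(K;\mathbb Q)$. It is generated by its primitives, which act as derivations of negative degree. By surjectivity, any nonzero homogeneous class in $H$ can be carried to $1$. Therefore:

$(*)$ no nonzero homogeneous class of positive degree is annihilated by all derivations of negative degree.

We show by induction on dimension that a finite dimensional connected graded commutative $\mathbb Q$-algebra $H$ satisfying $(*)$ is exterior on odd generators. Let $x\ne0$ have least positive degree, and choose a derivation $\theta$ with $\theta x=1$. The degree of $x$ is odd, since otherwise $\theta^i(x^i)=i!$ for all $i$. Then $a\mapsto a-x\theta(a)$ is an idempotent algebra endomorphism with kernel $xH$. Let $H'$ be its image. If $a\in H'$ and $xa=0$, then applying $\theta$ gives $a=x\theta(a)$, so $a=0$. Thus $H$ is the tensor product of $H'$ with the exterior algebra on $x$.

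A derivation of $H$ of negative degree restricts on $H'$ to $\delta_0+x\delta_1$, where $\delta_0$ and $\delta_1$ are derivations of $H'$ of negative degree. So $H'$ satisfies $(*)$, and the induction proceeds. $\square$

**Proof of theorem 1.2** (1) The spheres $S^0$, $S^1$ and $S^3$ are groups, so corollary 9.3(1) applies to them. Conversely, an exact form is exact after $3$-completion. For $n\ge2$, proposition 10.1 then shows that $n+1$ divides $4$, so $n=3$.

(2) The case $n=1$ is covered by (1). For $n\ge2$ necessity is proposition 10.1. If $m$ divides $p-1$, then the $p$-completion of $S^{2m-1}$ is a loop space by Sullivan [22], and corollary 9.3(2) applies.

(3) If the form is rationally exact, then by proposition 10.2 the rationalization of $K$ is a product of Eilenberg–Mac Lane spaces, hence a loop space. Conversely, if $K$ is rationally a loop space, then $R=H_*(\Omega K;\mathbb Q)$ is polynomial on finitely many even generators. So $\operatorname{Ext}_R(\mathbb Q,R)$ is one dimensional, and the rationalized dualizing spectrum is invertible. Corollary 9.3(2) applies again. $\square$

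## 11 Examples

**Example 11.1** For a finite space $K$, the functor $h^K=\Sigma^\infty_+\operatorname{Map}(K,-)$ is analytic and bounded below [12, 4.5]. Its $n$-th coefficient is a spectrum of sections over $K^n$ relative to the fat diagonal [13, section 7]. This pair has finitely many cells, all $\Sigma_n$-free, so $h^K\in\mathcal F$. If $K$ is nonempty, then $h^K$ is an integral, and (4.3) gives
$$
\operatorname{map}(F,h^K)\simeq\operatorname{map}(dF,dh^K)
$$
for every $F$. In particular $d$ is fully faithful on the thick subcategory generated by these functors.

**Example 11.2** The derivative of Waldhausen's functor is naturally equivalent to $\Sigma^\infty_+\Omega_xX$ (see [11, section 3] and [9]). This is the corepresentable form $h^{S^1,*}$. By theorem 3.2 and the Yoneda lemma,
$$
\operatorname{map}\bigl(A,\textstyle\int\omega\bigr)\simeq\omega(S^1,*)
$$
for every form $\omega$. The integral of $\partial A$ is $\Sigma^\infty_+\Lambda X$, where $\Lambda X$ is the free loop space. So the unit of the adjunction is a trace map $A(X)\to\Sigma^\infty_+\Lambda X$, and
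$$
\operatorname{map}(A,\Sigma^\infty_+\Lambda)\simeq\Sigma^\infty_+\Omega S^1\simeq\bigvee_{j\in\mathbb Z}\mathbf S .
$$
The $j$-th generator is the trace followed by the $j$-th power map on loops. Every natural map $A(X)\to\Sigma^\infty_+\Lambda X$ is thus homotopic to a unique finite integral linear combination of these. Taking $\omega$ constant shows that every natural map from $A(X)$ to a homology theory $W\wedge X_+$ is induced by a unique map $\mathbf S\to W$ from the composite $A(X)\to\Sigma^\infty_+\Lambda X\to\Sigma^\infty_+X$.

**Example 11.3** Let $G$ be a compact Lie group of dimension $r$. The proof of proposition 9.2, with $Z=BG$, gives
$$
\partial\bigl(\Sigma^r\Sigma^\infty_+\operatorname{Map}(G,X)_{hG}\bigr)\simeq\Sigma^\infty_+\operatorname{Map}_*(G,X).
$$
The three exact forms of theorem 1.2(1) are therefore the derivatives of
$$
\Sigma^\infty_+(X\times X)_{h\Sigma_2},\qquad\Sigma\,\Sigma^\infty_+(\Lambda X)_{hS^1},\qquad\Sigma^3\Sigma^\infty_+\operatorname{Map}(S^3,X)_{hS^3}.
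$$
The second is the functor compared with $A(X)$ by Carlsson, Cohen, Goodwillie and Hsiang [8]. The first and third are its real and quaternionic counterparts. By theorem 1.2, no homotopy functor has the octonionic derivative $\Sigma^\infty_+\Omega^7X$.
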